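\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\D{\mathcal{D}}
\def\U{\mathcal{U}}
\def\J{\mathcal{J}}
\def\B{\mathbb{B}}
\def\g{\mathfrak{g}}
\DeclareMathOperator{\pslc}{PSL(2,\mathbb{C})}
\DeclareMathOperator{\slc}{SL(2,\mathbb{C})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Porosity of the discreteness locus in holomorphic families of Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether, in an arbitrary holomorphic family of representations into $\pslc$, almost every discrete faithful parameter is structurally stable. We prove this for every family of once-punctured torus groups or four-punctured sphere groups. For other groups we prove it for the parameters whose degenerate ends are incompressible and satisfy a linear growth condition, which permits arbitrarily short geodesics. The case of general ends is left open.
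\end{abstract}

This paper concerns the size of the set of discrete but unstable parameters in a holomorphic family of M\"obius groups. We show that, for a large class of degenerate groups, a family passing through the group is either locally quasiconformally trivial or has gaps of definite size in its discreteness locus at arbitrarily small scales. No genericity or transversality is required of the family.

Let $\Gamma$ be a finitely generated, torsion-free, non-abelian group, and let $\rho_t:\Gamma\to\pslc$ depend holomorphically on a point $t$ of a connected complex manifold. The \emph{discreteness locus} $\D$ is the closed set of parameters at which $\rho_t$ is discrete and faithful. A parameter in $\D$ is \emph{stable} if all nearby representations are quasiconformally conjugate to it. By Sullivan's theorem (\cite{sul}, see also \cite{der-duj}), the stable parameters form the interior of $\D$. For rational maps, Rees (\cite{ree}) showed that the unstable parameters can have positive measure. The corresponding question here is whether $\partial\D$ has measure zero in \emph{every} family. A measure-zero statement about the whole character variety would not decide this, since the image of a given family is usually a null set.

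To a degenerate end facing a surface $S$, Minsky's model associates a sequence $\gamma_1,\gamma_2,\ldots$ of simple closed curves of bounded length which exit the end (see Section \ref{model}). Write $\ell(\gamma)$ for geodesic length in the $3$-manifold and $d_S$ for distance in the curve complex, and put
$$c_n=\sum_{i\le n}\log\Big(2+\frac1{\ell(\gamma_i)}\Big).$$
We say that the end has \emph{linear growth} if $\liminf c_n/d_S(\gamma_1,\gamma_n)<\infty$. It has \emph{complexity one} if $S$ is a one-holed torus or a four-holed sphere. It is \emph{admissible} if it is incompressible and has at least one of these two properties.

The set $\D$ is \emph{porous} at $t_0$ if, for some $\theta>0$ and arbitrarily small $s$, the coordinate ball $\B(s)$ of radius $s$ about $t_0$ contains a ball of radius $\theta s$ which misses $\D$.

\begin{theorem}\label{main}
Let $t_0\in\D$. Suppose that every element which is parabolic at $t_0$ has constant squared trace in the family, and that every degenerate end of $\mathbb H^3/\rho_{t_0}(\Gamma)$ is admissible. Then either $t_0$ is stable or $\D$ is porous at $t_0$.
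\end{theorem}

\begin{corollary}\label{measure}
In every holomorphic family, the parameters in $\partial\D$ all of whose degenerate ends are admissible form a set of measure zero. In particular:
\begin{enumerate}
\item[(a)] $\partial\D$ has measure zero in every holomorphic family of representations of the once-punctured torus group or the four-punctured sphere group with parabolic punctures;
\item[(b)] if $\Gamma$ is freely indecomposable, the parameters in $\partial\D$ whose manifolds have injectivity radius bounded away from zero form a set of measure zero.
\end{enumerate}
\end{corollary}

Part (a) applies, for instance, to all linear slices (\cite{kom-yam}) and complex earthquake families (\cite{mcm2}) of punctured torus groups. The quantity $c_n$ is modeled on Rafi's formula for Teichm\"uller distance (\cite{raf}), so linear growth is what one expects of a typical ending lamination (compare \cite{ddm}). We do not use this interpretation. We do not answer the question in full: compressible degenerate ends, and ends of higher complexity without linear growth, are not covered.

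The closest earlier results that we know of concern fiber groups. McMullen (\cite{mcm1}) and Kapovich (\cite{kap2}) showed that the fiber group of a hyperbolic surface bundle is a hyperbolic fixed point of the monodromy acting on the character variety. Section \ref{slow} gives a substitute for this when there is no monodromy. It is in the spirit of the inflexibility theorems of McMullen and of Brock-Bromberg (\cite{bro-bro}), and it uses $L^2$ deformation theory as in Hodgson-Kerckhoff (\cite{hod-ker}). The rescaling in Section \ref{radii} is of the type introduced by Zalcman (\cite{zal}).

The paper is organized as follows. Section \ref{background} collects facts about deformations, the model manifold and $L^2$ forms. In Section \ref{radii} we show that if $\D$ is not porous at $t_0$, then the traces at depth $n$ in an end stay bounded on a ball whose radius is subexponentially small in $c_n$. In Section \ref{slow} we show that the infinitesimal deformations of subexponential growth in an admissible end form an isotropic subspace. In Section \ref{proofs} we deduce that the family is then tangent to infinite order to the quasiconformal deformation space.

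\section{Preliminaries}\label{background}

Throughout, $\rho_0=\rho_{t_0}$ and $N=\mathbb H^3/\rho_0(\Gamma)$. The letters $C$ and $c$ denote positive constants which do not depend on the indices $i,j,k,n$.

\subsection{Deformations}\label{deformations}

The representation $\rho_0$ lifts to $\slc$ (\cite{cul}), and hence so does the family near $t_0$. We work with these lifts. Let $\g$ be the flat adjoint $\mathfrak{sl}(2,\mathbb C)$-bundle on $N$, with its usual Hermitian metric. The character variety $X(\Gamma)$ is smooth at $\rho_0$, with tangent space $H^1(N;\g)$ (\cite{kap1} Theorem 8.44, \cite{men-por}). At an irreducible representation, a cohomology class is determined by the derivatives $d\tr_g$ of the trace functions.

Let $M$ be a relative compact core of $N$ and let $P\subset\partial M$ be its parabolic locus. The ends of $N$, relative to the cusps, correspond to the components $S$ of $\partial M-P$. We call an end \emph{degenerate} if it is not geometrically finite. If $S$ has genus $g$ and $b$ boundary components, put $\xi(S)=3g-3+b$.

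A class is \emph{parabolic} if $d\tr_g$ vanishes on it for each loop $g$ in $P$ on which it is defined. The parabolic classes in $H^1(S;\g)$ form a space $H(S)$ of dimension $2\xi(S)$. The cup product and the trace form define a symplectic form $\Omega_S$ on it. A parabolic class is trivial on each annulus of $P$, and the parabolic classes on a torus of $P$ form an isotropic line. Hence, for closed parabolic forms $\omega,\omega'$ defined near $\partial M$,
\begin{equation}\label{boundary}
\int_{\partial M}\tr(\omega\wedge\omega')=\sum_S\Omega_S(\omega,\omega').
\end{equation}

The Teichm\"uller space of the conformal boundary of $N$ immerses holomorphically in $X(\Gamma)$ (see \cite{kap1}, Chapter 8). The image $Q$ of a small neighborhood of its basepoint is a submanifold consisting of quasiconformal conjugates of $\rho_0$. Its dimension is the sum of $\xi(S)$ over the geometrically finite ends.

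\subsection{The model of a degenerate end}\label{model}

We use the bi-Lipschitz model theorem (\cite{min2}, \cite{bcm}), applied to the cover associated to $S$, in the following form. The pants decompositions come from a resolution of the hierarchy.

\begin{theorem}[Minsky, Brock-Canary-Minsky]\label{modelthm}
Let $S$ face an incompressible degenerate end. There are pants decompositions $P_0,P_1,\ldots$ of $S$ such that $P_i$ is obtained from $P_{i-1}$ by an elementary move, which replaces a curve $\gamma_i$ by a curve $\gamma_i'$ in a one-holed torus or four-holed sphere $W_i$. Every curve is eventually removed and never returns. Outside the cusps, a neighborhood of the end is a union of blocks $B_i$ and solid tori $U(\gamma)$, with disjoint interiors, such that:
\begin{enumerate}
\item[(a)] $B_i$ is $W_i\times[-1,1]$ with trenches removed along $\gamma_i\times\{-1\}$ and $\gamma_i'\times\{1\}$, and is uniformly bi-Lipschitz to one of two standard blocks;
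\item[(b)] the blocks are stacked in order in the product structure of the end and glued by standard maps along pairs of pants, and the annuli in their boundaries which are homotopic to $\gamma$ make up $\partial U(\gamma)$;
\item[(c)] if $\gamma_i$ is sufficiently short, $U(\gamma_i)$ contains the unit neighborhood of its geodesic;
\item[(d)] the distance in $N$ from $B_i$ to $B_j$ tends to infinity with $d_S(\gamma_i,\gamma_j)$.
\end{enumerate}
If $\xi(S)=1$, the curves $\gamma_i$ form a geodesic in the Farey graph.
\end{theorem}

Property (d) follows from the bi-Lipschitz model. Indeed, an arc of bounded length through a tube or a cusp can be replaced by an arc of bounded length on its boundary, so nearby blocks are joined by a bounded chain of adjacent blocks.

Fix $n_0$ so that all the curves of $P_0$ have been removed by step $n_0$. For $n\ge n_0$, let $F_n$ be the set of $j\le n$ such that $B_j$ meets $U(\gamma)$ for some $\gamma\in P_n$, and let $Y_n$ be the union of these blocks. The pairs of pants of $P_n$, together with the annuli $Y_n\cap\partial U(\gamma)$ for $\gamma\in P_n$, form a level surface $\Sigma_n\subset Y_n$ of the end. For $j\in F_n$, the distance $d_S(\gamma_j,\gamma_n)$ is uniformly bounded.

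\subsection{Characters of blocks}\label{blocks}

Fix a free basis for the fundamental group of each standard block. The traces of the products of at most three distinct basis elements embed its character variety in an affine space. We call these products \emph{test elements}. For a representation $\rho$ of $\pi_1(S)$, let $\chi_i(\rho)$ be the vector of traces of the test elements of $B_i$. We abbreviate $\chi_i(\rho_t)$ to $\chi_i(t)$. By Theorem \ref{modelthm}(a), the vectors $\chi_i(t_0)$ are bounded.

Let $\J$ be the closed set of characters of the standard blocks which satisfy J{\o}rgensen's inequality
$$|\tr^2a-4|+|\tr[a,b]-2|\ge1$$
for all non-commuting $a,b$ in the free group. Then $\chi_i(t)\in\J$ for all $t\in\D$ (\cite{jor}). In a character in $\J$, no nontrivial element has finite order, so traces omit the values $0$ and $1$. Moreover, every non-abelian subgroup is irreducible, as one sees by applying the inequality in its commutator subgroup.

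Call a compact set $\U$ of characters \emph{good} if its elements are irreducible on each pair of pants along which the block is glued. Conjugation acts properly on irreducible representations, so a good set has the following properties. Its characters have representatives with uniformly bounded generators. In these representatives the pants curves stay away from $\pm I$. Finally, a matrix conjugating one bounded generating pair of a pants group to another is bounded.

\subsection{Square integrable forms}\label{forms}

Let $g$ be an embedded loop in $N$. The traceless part of its holonomy is a flat section of $\g$ on a tubular neighborhood. Multiplying it by a suitably oriented Thom form gives a closed $2$-form $\beta_g$ such that
\begin{equation}\label{thom}
\int\tr(\beta_g\wedge\omega)=d\tr_g(\omega)
\end{equation}
for every closed $\g$-valued $1$-form $\omega$ on that neighborhood. For a test element of $B_i$, we can take $\beta_g$ to be supported in the interior of $B_i$ with uniformly bounded $L^2$ norm. Therefore
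\begin{equation}\label{local}
|d\chi_i(\omega)|\le C\|\omega\|_{L^2(B_i)}
\end{equation}
whenever $\omega$ is closed on $B_i$.

\begin{lemma}\label{green}
There are $C,\kappa>0$ such that every closed, compactly supported, $\g$-valued $2$-form $\beta$ on $N$ has a primitive $\alpha$ satisfying
$$\|\alpha\|_{L^2(Y)}\le Ce^{-\kappa\dist(Y,\supp\beta)}\|\beta\|_{L^2}$$
for all measurable $Y\subset N$. Deep in the cusps, $\alpha$ is parabolic.
\end{lemma}

\begin{proof}
The Matsushima-Murakami formula writes the Laplacian $\Delta$ on $\g$-valued forms as a nonnegative operator plus an algebraic term. This term is positive definite in degrees $1$ and $2$ (\cite{men-por}, Section 2), and in degrees $0$ and $3$ it is a positive scalar. Since $N$ is complete, $D=d+d^*$ is self-adjoint with bounded inverse. Put $\alpha=D^{-1}\beta$. As $d\beta=0$, this equals $d^*\Delta^{-1}\beta$, and $d\alpha=\beta$.

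The decay is Agmon's argument. If $\varphi$ is bounded and $\kappa$-Lipschitz, then $e^\varphi De^{-\varphi}-D$ has norm $O(\kappa)$. So for small $\kappa$ we have $\|e^\varphi\alpha\|\le C\|e^\varphi\beta\|$. Apply this to truncations of $\kappa\dist(\cdot,\supp\beta)$.

For a parabolic element $g$, we can support $\beta_g$ in the cusp at the level where $g$ has length $h$, with $L^2$ norm $O(h)$. Letting $h\to0$ in (\ref{thom}) gives $d\tr_g(\alpha)=0$.
\end{proof}

\section{Balls on which the blocks stay bounded}\label{radii}

In this section we fix an incompressible degenerate end, which need not be admissible. Our aim is the following estimate.

\begin{proposition}\label{bounded}
Suppose that $\D$ is not porous at $t_0$. For every $\epsilon>0$ there is a constant $C_\epsilon$ such that $|\chi_n|\le C_\epsilon$ on $\B(e^{-\epsilon c_n}/C_\epsilon)$ for all $n$.
\end{proposition}

\subsection{Going around a tube}

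We first describe how a block is determined by the earlier ones. Let $i>n_0$. The torus $\partial U(\gamma_i)$ consists of the bottom trench of $B_i$ and a chain of $m_i\ge1$ annuli lying in earlier blocks. A block has at most six such annuli, so
\begin{equation}\label{count}
\sum_{n_0<i\le n}m_i\le6n.
\end{equation}
Given a representation $\rho$, we write $\tr\rho(\gamma_i)=\pm2\cosh(L/2)$ with $\re L\ge0$ and $|\im L|\le\pi$.

\begin{lemma}\label{gluing}
There are integers $p_i$, for $i>n_0$, and an absolute constant $e_0$ with the following property. Let $\U$ be good and suppose that $\chi_j(\rho)\in\U$ for all $j<i$. Then there is $w\in\mathbb C$ with $|w-p_i|\le Cm_i$ such that
$$\Theta=1+\left|\frac{\sinh(wL/2)}{L}\right|$$
satisfies $|\chi_i(\rho)|\le C\Theta^{e_0}$. If also $\chi_i(\rho)\in\U$, then $\Theta\le C$, and so
\begin{equation}\label{closing}
\dist(p_iL,\,2\pi\sqrt{-1}\,\mathbb Z)\le Cm_i|L|.
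\end{equation}
The constant $C$ depends only on $\U$.
\end{lemma}

\begin{proof}
Put $m=m_i$ and fix an element $\gamma\in\pi_1(S)$ representing $\gamma_i$. The chain of annuli gives block subgroups $H_1,\ldots,H_m$ containing $\gamma$. It also gives pants subgroups $\langle\gamma,a_k\rangle$, for $0\le k\le m$, such that $H_k$ contains $a_{k-1}$ and $a_k$. Conjugating successively by powers of $\gamma$, we choose standard bases so that $\gamma$, $a_{k-1}$ and $a_k$ are words of bounded length in the basis of $H_k$.

Choose the standard basis of $\pi_1(W_i)$ so that $(\gamma,a_0)$ is the standard generating pair of the pants on one side of the bottom trench. The standard pair on the other side is then $(\gamma,a')$ with $a'=\gamma^{p_i}a_m\gamma^{-p_i}$. This defines $p_i$, independently of $\rho$.

Let
$$X=\begin{pmatrix}0&1\\L^2/4&0\end{pmatrix},\qquad\text{so that}\qquad e^{zX}=\cosh(zL/2)\,I+\frac{2\sinh(zL/2)}{L}\,X.$$
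Since $\U$ is good, $L$ is bounded, and for each $k$ there is a conjugate $\tau_k$ of $\rho$ which is bounded on the basis of $H_k$ and sends $\gamma$ to $\pm e^X$. Both $\tau_k$ and $\tau_{k+1}$ are bounded on $(\gamma,a_k)$. So they differ by a bounded matrix which commutes with $e^X$. Such a matrix is $\pm e^{z_kX}$ with $z_k$ bounded. Consequently there is a matrix $Z=e^{wX}$, with $|w-p_i|\le Cm$, such that $\tau_1$ is bounded on $(\gamma,a_0)$ and $\tau'=Z^{-1}\tau_1Z$ is bounded on $(\gamma,a')$. The norm of $Z$ is comparable to $\Theta$.

If $W_i$ is a four-holed sphere, its group is generated by $\gamma$, $a_0$ and $a'$, and $\|\tau_1(a')\|\le C\|Z\|^2$. If $W_i$ is a one-holed torus, its group is generated by $\gamma$ and an element $b$ which conjugates $(a',\gamma)$ to $(\gamma,a_0)$. Then $\tau_1(b)Z$ conjugates one bounded pair to another, and so is bounded. In both cases $|\chi_i(\rho)|\le C\Theta^{e_0}$.

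If $\chi_i(\rho)\in\U$, some conjugate of $\rho$ is bounded on both pairs. It differs from each of $\tau_1$ and $\tau'$ by a bounded matrix, so $Z$ is bounded. Finally, $|\sinh(u/2)|\ge c\dist(u,2\pi\sqrt{-1}\,\mathbb Z)$, which gives (\ref{closing}).
\end{proof}

Let $L_i$ be the value of $L$ at $\rho_0$, so that $\re L_i=\ell(\gamma_i)$. Put $K_i=\max(2,m_i,|p_i|)$.

\begin{lemma}\label{short}
We have $K_i\le C/|L_i|$. In particular, $\sum_{n_0<i\le n}\log K_i\le Cc_n$.
\end{lemma}

\begin{proof}
At least $m_i/6$ blocks meet $U(\gamma_i)$. Each has definite volume, and $\gamma_i$ is represented by a loop of bounded length through each of its points. The points of $\mathbb H^3$ which $\rho_0(\gamma_i)$ moves a bounded distance lie within distance $R$ of its axis, where $|L_i|\sinh R\le C$. The quotient of this set by $\gamma_i$ has volume $\pi\re L_i\sinh^2R$. Hence
$$m_i|L_i|^2\le C\re L_i,$$
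and in particular $m_i|L_i|\le C$. The closure of $\{\chi_j(t_0)\}$ is good, so (\ref{closing}) applies to $\rho_0$. Its real part gives $|p_i|\re L_i\le Cm_i|L_i|$. Combining the two inequalities gives $|p_i||L_i|\le C$.
\end{proof}

\subsection{Shrinking the ball}

\begin{proof}[Proof of Proposition \ref{bounded}]
Let $0<\epsilon<1/2$. Traces omit $0$ and $1$ on $\J$. So by Schottky's theorem there is $R$ such that every holomorphic map from the unit ball to $\J$, whose value at the center has norm at most $\sup_i|\chi_i(t_0)|$, has norm at most $R$ on the ball of radius $e^{-\epsilon}$. Fix a good compact neighborhood $\U$ of $\J\cap\{|\chi|\le R\}$.

The hypothesis on $\D$ enters only through the next lemma. Its point is that $\U$ does not depend on $A$.

\begin{lemma}\label{improve}
For every $A$ there is $s(A)>0$ with the following property. If $s\le s(A)$ and $|\chi_i|\le A$ on $\B(s)$, then $\chi_i(\B(e^{-\epsilon}s))\subset\U$.
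\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(i_k,s_k)$ with $s_k\to0$. By Montel's theorem, a subsequence of the maps $z\mapsto\chi_{i_k}(t_0+s_kz)$ converges locally uniformly on the open unit ball. Since $\D$ is not porous at $t_0$, every $z$ is a limit of points $z_k$ with $t_0+s_kz_k\in\D$. So the limit takes values in $\J$, and it has norm at most $R$ on the ball of radius $e^{-\epsilon}$. This is a contradiction for large $k$.
\end{proof}

We construct decreasing radii $r_i$, for $i\ge n_0$, such that $\chi_j(\B(r_i))\subset\U$ for all $j\le i$. We use a threshold $K_*$, which is large in terms of $\epsilon$ and $\U$. Lemma \ref{improve} will be applied with finitely many values of $A$, depending only on $\epsilon$, $\U$ and $K_*$. We take $r_{n_0}$ small enough for all of them.

Suppose that $r_{i-1}$ has been defined, and write $K=K_i$. If $K\le K_*$, then Lemma \ref{gluing} bounds $\chi_i$ on $\B(r_{i-1})$ in terms of $K_*$ and $\U$. By Lemma \ref{improve} we may take
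\begin{equation}\label{loss1}
\log(r_{i-1}/r_i)=\epsilon.
\end{equation}

Now suppose that $K>K_*$. Consider the holomorphic function
$$f(t)=\tr^2\rho_t(\gamma_i)-4=4\sinh^2(L/2).$$
It is uniformly bounded on $\B(r_{i-1})$, because $\gamma_i$ is a pants curve of an earlier block. Let $r'\le r_{i-1}$ be the largest radius such that $|f-f(t_0)|\le K^{-2}$ on $\B(r')$. The Schwarz lemma gives $r'\ge K^{-3}r_{i-1}$. On $\B(r')$ we have $|L|\le C/K$ by Lemma \ref{short}. There $|wL|\le C$ and $\Theta\le CK$, so $|\chi_i|\le K^{e_0+1}$.

We claim that we may take $r_i=K^{-\epsilon}r'$. Choose $R_1>1$ larger than the norm of every point of $\U$. By Lemma \ref{improve}, it suffices to show that $|\chi_i|\le R_1$ on $\B(2r_i)$. If this fails, there is $s<2r_i$ such that the maximum of $|\chi_i|$ on $\B(s)$ equals $R_1$. By the three circles theorem, the logarithm of this maximum is a convex function of the logarithm of the radius. Since $r'/s\ge K^{\epsilon/2}$, it follows that
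$$|\chi_i|\le R_1\,2^{2(e_0+1)/\epsilon}\quad\text{on }\B(2s).$$
Lemma \ref{improve} then gives $\chi_i(\B(s))\subset\U$, contrary to the choice of $s$. This proves the claim.

If $m_i>K^{1/4}$, the estimate for $r'$ already gives
\begin{equation}\label{loss2}
\log(r_{i-1}/r_i)\le4\log K\le\epsilon m_i.
\end{equation}

It remains to treat the case $m_i\le K^{1/4}$, in which $|p_i|=K$. On $\B(r_i)$, (\ref{closing}) shows that $L$ lies within $Cm_iK^{-2}$ of $2\pi\sqrt{-1}\,q/p_i$ for some integer $q$ with $|q|\le C$. So $f$ lies within $Cm_iK^{-3}$ of one of the numbers $-4\sin^2(\pi q/p_i)$. Distinct numbers of this form are at least $cK^{-2}$ apart. Since $\B(r_i)$ is connected,
$$|f-f(t_0)|\le K^{-5/2}\quad\text{on }\B(K^{-\epsilon}r').$$
If $r'<r_{i-1}$, the maximum of $|f-f(t_0)|$ on $\B(r')$ is exactly $K^{-2}$. By convexity, its maximum on $\B(r_{i-1})$ is then at least $K^{-2}(r_{i-1}/r')^{1/(2\epsilon)}$. This last maximum is at most $K$, so $r_{i-1}/r'\le K^{6\epsilon}$. The same bound is trivial if $r'=r_{i-1}$. Thus
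\begin{equation}\label{loss3}
\log(r_{i-1}/r_i)\le7\epsilon\log K.
\end{equation}

Add (\ref{loss1}), (\ref{loss2}) and (\ref{loss3}) over $n_0<i\le n$. By (\ref{count}) and Lemma \ref{short},
$$\log(r_{n_0}/r_n)\le7\epsilon n+7\epsilon\sum_{n_0<i\le n}\log K_i\le C\epsilon c_n,$$
where $C$ is independent of $\epsilon$. Replacing $\epsilon$ by $\epsilon/C$ completes the proof.
\end{proof}

\section{Slow deformations of an end}\label{slow}

We continue to fix an incompressible degenerate end facing $S$. From now on all derivatives are taken at $\rho_0$.

\begin{definition}
A class $v\in H(S)$ is \emph{slow} if $|d\chi_n(v)|=O(e^{\epsilon c_n})$ for every $\epsilon>0$.
\end{definition}

\begin{proposition}\label{isotropic}
If the end is admissible, then the slow classes form an isotropic subspace of $H(S)$.
\end{proposition}

We first show that the symplectic form can be computed from the blocks along any level surface. For $u\in H^1(Y_n;\g)$, put
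$$|u|_n^2=\sum_{j\in F_n}|d\chi_j(u)|^2.$$

\begin{lemma}\label{pairing}
If $u,u'\in H^1(Y_n;\g)$ are parabolic, then
$$|\Omega_S(u|_{\Sigma_n},u'|_{\Sigma_n})|\le C|u|_n|u'|_n.$$
\end{lemma}

\begin{proof}
Triangulate the standard blocks compatibly with their gluings. The restrictions of $\g$ to the blocks lie in a compact family of flat bundles with characters in $\J$. In this family the blocks and the pairs of pants have no flat sections, so the dimensions of their cohomology groups are constant. Hence the linear estimates below are uniform.

On $B_j$, represent $u$ by a simplicial cocycle of norm at most $C|d\chi_j(u)|$. On a pair of pants shared by two blocks, the two cocycles differ by the coboundary of a unique $0$-cochain, whose norm is bounded by a constant times the sum of their norms. Extend this cochain by zero to one of the two blocks and subtract its coboundary there. Doing this for every shared pair of pants gives a cocycle on $Y_n$ of $\ell^2$ norm at most $C|u|_n$. It represents $u$, by the Mayer-Vietoris sequence and the vanishing of $H^0$ on the pants.

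On each circle of $\partial\Sigma_n$, the holonomy lies in a compact set of nontrivial parabolics. So the cocycle has a primitive there of comparable norm. The number $\Omega_S(u,u')$ is the cup product of the cocycles for $u$ and $u'$ on $\Sigma_n$, corrected on the boundary by these primitives. The lemma now follows from the Cauchy-Schwarz inequality.
\end{proof}

Fix a large number $D$, and let $\nu_k$ be the first index $n$ with $d_S(\gamma_1,\gamma_n)\ge kD$.

\begin{lemma}\label{dichotomy}
If $D$ is large enough, then for each $v\in H(S)$, either $|v|_{\nu_k}=O(3^{-k})$, or $|v|_{\nu_k}\ge c\,3^k$ for some $c>0$ and all large $k$.
\end{lemma}

\begin{proof}
Put $x_k=|v|_{\nu_k}$, and take $k$ large. Let
$$\beta=\sum_g\overline{d\tr_g(v)}\,\beta_g,$$
where the sum runs over the test elements of the blocks of $Y_{\nu_k}$. Then $\|\beta\|_{L^2}\le Cx_k$, and by (\ref{thom}) the pairing of $\beta$ with $v$ is $x_k^2$. Let $\alpha$ be the primitive given by Lemma \ref{green}.

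For large $D$, the blocks of $Y_{\nu_k}$ lie between the level surfaces $\Sigma_-=\Sigma_{\nu_{k-1}}$ and $\Sigma_+=\Sigma_{\nu_{k+1}}$. By Theorem \ref{modelthm}(d), their distance from $Y_{\nu_{k\pm1}}$ is at least some $T$ which tends to infinity with $D$. Stokes' theorem on the region between the two surfaces gives
$$x_k^2=\Omega_S(\alpha|_{\Sigma_+},v)-\Omega_S(\alpha|_{\Sigma_-},v).$$
By (\ref{local}) and Lemma \ref{green}, $|\alpha|_{\nu_{k\pm1}}\le Ce^{-\kappa T}x_k$. So Lemma \ref{pairing} yields, for large $D$,
$$x_k\le\tfrac14(x_{k-1}+x_{k+1}).$$
If $x_{k+1}>x_k$ for some large $k$, then each later term is at least three times its predecessor. Otherwise the sequence is eventually nonincreasing, and then $x_k\le x_{k-1}/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{isotropic}]
Suppose first that the end has linear growth. Then $c_{\nu_k}\le Ck$ for infinitely many $k$. Since $F_n$ has at most $n$ elements and $n\le Cc_n$, a slow class cannot satisfy the second alternative of Lemma \ref{dichotomy}. So if $v$ and $v'$ are slow, Lemma \ref{pairing} gives $|\Omega_S(v,v')|=O(9^{-k})$. Hence $\Omega_S(v,v')=0$.

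Now suppose that $\xi(S)=1$ and that the end does not have linear growth. Since $d_S(\gamma_1,\gamma_n)=n-1$, this means that $n=o(c_n)$. The space $H(S)$ is two-dimensional, so it is enough to show that some class is not slow. Consider the increasing sequence of positive definite Hermitian forms
$$h_n(v)=\sum_{j\le n}|d\chi_j(v)|^2$$
on $H(S)$. If every class were slow, we would have $\log\det h_n=o(c_n)$.

Let $\gamma_i$ be very short, and write $\ell=\ell(\gamma_i)$. In cylindrical coordinates $(r,\vartheta)$ about its geodesic, use the Thom form $d\psi(r)\wedge d\vartheta/2\pi$, where $\psi$ is a fixed cutoff function on $[0,1]$. The resulting form $\beta_{\gamma_i}$ is uniformly bounded and is supported in a subset of $U(\gamma_i)$ of volume $O(\ell)$. So its primitive $\alpha$ from Lemma \ref{green} satisfies $\|\alpha\|_{L^2}^2\le C\ell$.

The blocks $B_j$ with $j<i$ lie below the support of $\beta_{\gamma_i}$, and the others lie above it. Let $u_-,u_+\in H(S)$ be the classes of $\alpha$ below and above. By (\ref{local}),
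$$h_{i-1}(u_-)\le C\ell\qquad\text{and}\qquad|d\chi_i(u_+)|^2\le C\ell.$$
By Stokes' theorem, $u_+-u_-$ is the Hamiltonian vector of $\tr_{\gamma_i}$. This is the infinitesimal twist along $\gamma_i$ by the traceless part of its holonomy (\cite{gol}). The twist is nonzero in cohomology at every character in $\J$, because the pants groups are irreducible and $\gamma_i$ is not central. By compactness, $|d\chi_i(u_+-u_-)|\ge c$. So $h_i(u_-)\ge c$ when $\ell$ is small.

Since $h_i\ge h_{i-1}$, we obtain $\det h_i\ge(c/\ell)\det h_{i-1}$ whenever $\gamma_i$ is very short. At the other steps the determinant does not decrease. Therefore $\log\det h_n\ge c_n-Cn$, which is not $o(c_n)$.
\end{proof}

\section{Stability and porosity}\label{proofs}

We now return to the whole manifold and assume that all its degenerate ends are admissible. Let $V\subset H^1(N;\g)$ be the space of parabolic classes which are slow in every degenerate end.

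\begin{proposition}\label{tangent}
The space $V$ is the tangent space to $Q$ at $\rho_0$.
\end{proposition}

\begin{proof}
On $Q$, every $\chi_n$ takes values in $\J$. By Schottky's theorem these maps are uniformly bounded near $\rho_0$. Parabolics persist on $Q$, so $T_{\rho_0}Q\subset V$. It remains to show that $\dim V\le\dim Q$.

For each $g\in\Gamma$, choose $\beta_g$ with support in the interior of $M$, and let $\alpha_g$ be its primitive from Lemma \ref{green}. This form is closed and parabolic outside $\supp\beta_g$. By (\ref{local}), it defines a slow class in every degenerate end. Let $A$ be the span of the restrictions of the forms $\alpha_g$ in the symplectic space $\bigoplus H(S)$, where the sum is over the geometrically finite ends. This symplectic space has dimension $2\dim Q$.

The form $\tr(\alpha_g\wedge\alpha_{g'})$ is integrable on the complete manifold $N$, and its derivative is supported in $M$. So the integral of its derivative vanishes, and (\ref{boundary}) gives
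$$\sum_S\Omega_S(\alpha_g,\alpha_{g'})=0.$$
The degenerate ends contribute nothing, by Proposition \ref{isotropic}. Thus $A$ is isotropic, and $\dim A\le\dim Q$.

For $v\in V$, equations (\ref{boundary}) and (\ref{thom}) give
$$d\tr_g(v)=\sum_S\Omega_S(\alpha_g,v).$$
Again the degenerate ends contribute nothing. So $v$ is determined by its pairing with $A$, and $\dim V\le\dim A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\D$ is not porous at $t_0$. Choose holomorphic coordinates $(x,y)$ on $X(\Gamma)$, centered at $\rho_0$, in which $Q=\{y=0\}$. Write the family as $(x(t),y(t))$. If $y$ vanishes identically near $t_0$, then $t_0$ is stable.

Otherwise, on some complex line through $t_0$ with coordinate $z$, we have
$$y(z)=z^ky_0+O(z^{k+1})$$
with $k\ge1$ and $y_0\ne0$. Put $v=(0,y_0)$. For every holomorphic function $\phi$ near $\rho_0$,
\begin{equation}\label{jet}
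\phi(x(z),y(z))-\phi(x(z),0)=z^k\,d\phi(v)+O(z^{k+1}).
\end{equation}
If $\phi$ is the trace of a parabolic element, the left side vanishes. So $v$ is parabolic.

Now take $\phi=\chi_n$ for some degenerate end. The second term on the left of (\ref{jet}) is uniformly bounded on a fixed disc, since $(x(z),0)$ lies in $Q$. By Proposition \ref{bounded}, the first term is bounded by $C_\epsilon$ on the disc of radius $e^{-\epsilon c_n}/C_\epsilon$. Cauchy's estimate gives $|d\chi_n(v)|=O(e^{k\epsilon c_n})$. As $k$ is fixed and $\epsilon$ is arbitrary, $v$ is slow in every degenerate end. By Proposition \ref{tangent}, $v$ is tangent to $Q$. This contradicts $y_0\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{measure}]
The parameters at which an element of nonconstant squared trace is parabolic lie in a countable union of proper analytic subsets, which has measure zero. By Theorem \ref{main}, $\D$ is porous at every other point of $\partial\D$ whose degenerate ends are admissible. Such points are not density points of $\D$, so they form a null set by the Lebesgue density theorem.

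In case (a), every degenerate end is incompressible and has complexity one. In case (b), the manifold has no cusps and its ends are incompressible. The lower bound on lengths gives $c_n=O(n)$. By Minsky's bounded geometry theorem (\cite{min1}), the end invariants have uniformly bounded projections to proper subsurfaces. So the geodesics of the hierarchy other than the main one have bounded length (\cite{mas-min}), and $n=O(d_S(\gamma_1,\gamma_n))$. Hence every degenerate end has linear growth.
\end{proof}

\end{document}
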